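\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sone}{\mathrm S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\acts}{\curvearrowright}

\title[Measure equivalence and orbit equivalence]{Measure equivalence and orbit
equivalence for unimodular locally compact groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koivisto, Kyed and Raum which
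characterizes measure equivalence of unimodular, locally compact, second
countable groups in terms of orbit equivalence and in terms of cross section
equivalence relations. Each of the three conditions is shown to say that two
orbit spaces can be identified in a way that respects null sets. The required
identities between measures then follow from the uniqueness of an ergodic
invariant measure within its class. No near actions, point realization theorems
or measure groupoids are used.
\end{abstract}

\maketitle

\section{Introduction}

Two countable groups are measure equivalent in the sense of Gromov \cite{Gro}
exactly when they have stably orbit equivalent, free, ergodic, probability
measure preserving actions; see Furman \cite{Fur} and Gaboriau \cite{Gab}.
After Bader, Furman and Sauer \cite{BFS} had carried Gromov's notion over to
unimodular locally compact groups, Koivisto, Kyed and Raum found the
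corresponding characterization in that setting \cite[Theorem A]{KKR}. The
purpose of this article is to give a simpler proof of their result.

\begin{theoremletter}[Koivisto--Kyed--Raum; see Theorem \ref{thm:main}]\label{thm:A}
Let $G$ and $H$ be unimodular, locally compact, second countable groups. Each of
the following conditions implies the other two.
\begin{itemize}
\item[(i)] There is a measure equivalence coupling between $G$ and $H$.
\item[(ii)] There are essentially free, ergodic, probability measure preserving
actions of $G\times\Sone$ and $H\times\Sone$ which are orbit equivalent.
\item[(iii)] There are essentially free, ergodic, probability measure preserving
actions of $G$ and $H$ with stably orbit equivalent cross section equivalence
relations.
\end{itemize}
\end{theoremletter}

Theorem \ref{thm:main} also contains the refinements obtained in \cite{KKR}: the
cross sections in (iii) are arbitrary, the circle group $\Sone$ can be omitted
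when both groups are non-discrete, and (ii) can be replaced by stable orbit
equivalence when both are discrete.

We know of two earlier proofs. The one in \cite{KKR} first makes a coupling
strict, by means of near actions, strict versions of cocycles and Mackey's point
realization theorems \cite{Mac62}. It then compares measures on a number of
auxiliary spaces, and relies on Hahn's disintegration theorem \cite{Hahn}, on
results about cross sections from \cite{KPV,CLM} and on the composition of
couplings from \cite{BFS}. The one in \cite{KKR2}, which also covers
non-unimodular groups, works with measure groupoids and draws on their structure
theory, due to Feldman, Hahn and Moore \cite{FHM}.

Our simplification has two sources. The first is that the measures need not be
compared by computation. Two ergodic invariant measures with the same
\emph{invariant} null sets are proportional, by a classical Fubini argument
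(Lemma \ref{lem:unique}). It therefore suffices to keep track of orbit spaces
and their null sets, that is, of \emph{similarity} in the sense of Mackey and
Ramsay \cite{Mac66,Ram}. Similarity also appears in \cite{KKR2}, but we need
only its definition and none of its theory. The second is a direct proof of the
following form of the strictness theorem in \cite[Section 2]{KKR}, in which the
action is left unchanged.

\begin{theoremletter}[Theorem \ref{thm:strict}]\label{thm:B}
Every measure equivalence coupling between unimodular, locally compact, second
countable groups restricts to a strict coupling on a conull invariant Borel set.
\end{theoremletter}

Beyond basic measure theory we use only the general facts (F1)--(F7) listed in
Section \ref{sec:me}. In particular, the invariant measure on a cross section and
the product decomposition of an orbit equivalence relation are derived here
rather than quoted. Arguments taken over from earlier work are credited where
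they occur.

The article has two further sections. Section \ref{sec:me} deals with couplings
and contains the proof of Theorem \ref{thm:B}. Section \ref{sec:oe} introduces
similarity and cross sections and proves Theorem \ref{thm:A}.

\subsection*{Notation and conventions}
We write `lcsc' for `locally compact, second countable and Hausdorff', `pmp' for
`probability measure preserving', and $\lambda_G$ for a left Haar measure on $G$.
All spaces are standard Borel, and all actions are Borel left actions. The
letters $G$ and $H$ always denote unimodular lcsc groups.

\section{Strict measure equivalence couplings}\label{sec:me}

In this section we show that a coupling can be taken to be strict, free and
ergodic. An invariant measure is called \emph{ergodic} if every invariant Borel
set is null or conull. The following background results are used in the article.

\begin{itemize}
\item[(F1)] An injective Borel map has Borel image and Borel inverse, and a
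non-atomic standard probability space is isomorphic to $[0,1]$
\cite[15.2 and 17.41]{Kec}.
\item[(F2)] If $M$ is a closed subgroup of a Polish group $L$, then some Borel
subset of $L$ meets each coset $Ml$ exactly once (Dixmier; see
\cite[12.17]{Kec}).
\item[(F3)] Let $(Z,\zeta)$ be a probability space and $d$ a bounded, complete,
compatible metric on $G$. The Borel maps $Z\to G$, modulo equality almost
everywhere, form a Polish group $L^0(Z,G)$ for the pointwise product and the
metric $\int d(F(z),F'(z))\dd\zeta(z)$ \cite[Section 19]{Kec2}.
\item[(F4)] A Borel equivalence relation with countable classes is the orbit
equivalence relation of an action of a countable group \cite[Theorem 1]{FM}.
\item[(F5)] For an action of an lcsc group, the points with trivial stabilizer
form a Borel set \cite[Lemma 10]{MRV}. Every lcsc group has a pmp action which is
\emph{essentially free}, meaning that this set is conull
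\cite[Proposition 1.2]{AEG}.
\item[(F6)] A probability measure invariant under an lcsc group is an average
$\int\mu_t\dd\tau(t)$ of a measurable family of ergodic invariant probability
measures \cite{Var}.
\item[(F7)] A free pmp action $G\acts(X,\mu)$ has a \emph{cross section}: a Borel
set $S\subset X$ such that $GS$ is conull and $(u,s)\mapsto us$ is injective on
$U\times S$ for some open identity neighbourhood $U\subset G$
\cite[Proposition 2.10]{For}.
\end{itemize}

Suppose that an lcsc group $K$ acts on $\Omega$. For a Borel set
$E\subset\Omega$ put
\[
E^\circ:=\{\omega\in\Omega\mid k\omega\in E\text{ for almost all }k\in K\}.
\]
This set is Borel by Fubini's theorem, and it is invariant because right
translations preserve Haar null sets.

\begin{lem}\label{lem:unique}
Let $\eta$ and $\eta'$ be non-zero, $\sigma$-finite, $K$-invariant measures on
$\Omega$.
\begin{itemize}
\item[(a)] A Borel set $E$ is $\eta$-conull if and only if $E^\circ$ is.
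\item[(b)] If $\eta$ is ergodic and $\eta(kE\triangle E)=0$ for all $k\in K$,
then $E$ is null or conull.
\item[(c)] If $\eta$ is ergodic and has the same invariant Borel null sets as
$\eta'$, then $\eta'=c\eta$ for a constant $c>0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the identity
\[
\int_\Omega\lambda_K\{k\mid k\omega\notin E\}\dd\eta(\omega)
=\int_K\eta(\Omega\setminus E)\dd\lambda_K(k).
\]
In (b), Fubini's theorem gives $1_E(k\omega)=1_E(\omega)$ for almost all
$(k,\omega)$, so $E$ differs from the invariant set $E^\circ$ by a null set. In
(c), the two measures are equivalent by (a). Part (b) applies to the sublevel
sets of $\mathrm d\eta'/\mathrm d\eta$, which is therefore constant almost
everywhere.
\end{proof}

By (b), our definition of ergodicity agrees with the one in \cite{KKR}. We next
describe $G$-spaces of the form $G\times Y$ without fixing a product
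decomposition.

\begin{defi}\label{def:lift}
A \emph{$G$-coordinate} on a $G$-space $\Omega$ is a Borel map
$\gamma\colon\Omega\to G$ with $\gamma(g\omega)=g\gamma(\omega)$ for all $g$ and
$\omega$. Given one, put $Y=\gamma^{-1}(e)$. Then $(g,y)\mapsto gy$ is a Borel
isomorphism $G\times Y\to\Omega$, so $\Omega/G\cong Y$ is standard Borel and the
quotient map has a Borel section. The \emph{lift} of a \emph{finite} measure
$\nu$ on $\Omega/G$ is the measure
\begin{equation}\label{eq:lift}
\tilde\nu(E):=\int_{\Omega/G}\lambda_G\{g\in G\mid g\omega\in E\}\dd\nu(G\omega).
\end{equation}
\end{defi}

The integrand depends only on the orbit $G\omega$ because $G$ is unimodular.
Formula \eqref{eq:lift} does not involve $\gamma$, and for every choice of
$\gamma$ it reads $\tilde\nu=\lambda_G\times\nu$ on $G\times Y$. In particular,
$\tilde\nu$ is $\sigma$-finite and $G$-invariant, and it determines $\nu$.

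\begin{lem}\label{lem:lift}
Let $\gamma$ be a $G$-coordinate on $\Omega$, let $\nu$ be a finite measure on
$\Omega/G$, and let $U\subset G$ be non-empty, open and precompact.
\begin{itemize}
\item[(a)] A Borel automorphism $h$ of $\Omega$ commuting with $G$ preserves
$\tilde\nu$ if and only if the induced map on $\Omega/G$ preserves $\nu$.
\item[(b)] A $G$-invariant Borel set $E$ is $\tilde\nu$-null if and only if $E/G$
is $\nu$-null.
\item[(c)] A $G$-invariant measure $\eta$ on $\Omega$ is a lift if and only if
$\eta(\gamma^{-1}(U))<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:lift}, $h_*\tilde\nu$ is the lift of $h_*\nu$, which gives (a). Part
(b) and the `only if' part of (c) are clear from $\tilde\nu=\lambda_G\times\nu$.
Suppose that $\eta(U\times Y)<\infty$. For a Borel set $B\subset Y$, the measure
$C\mapsto\eta(C\times B)$ on $G$ is left invariant and finite on compact sets. It
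thus equals $\rho(B)\lambda_G$, where $\rho(B):=\eta(U\times B)/\lambda_G(U)$.
Hence $\eta=\lambda_G\times\rho$.
\end{proof}

\begin{defi}[\cite{BFS,KKR}]
A \emph{measure equivalence coupling} between $G$ and $H$ is a $G\times H$-space
$\Omega$ with a non-zero invariant measure $\eta$, for which there exist
\begin{itemize}
\item a conull, $G$-invariant Borel set $\Omega_G$ that is $G$-equivariantly
isomorphic, as a Borel measure space, to $(G\times Y,\lambda_G\times\nu)$ for
some finite measure space $(Y,\nu)$, and
\item a conull, $H$-invariant Borel set $\Omega_H$ that is in the same sense
isomorphic to $(H\times X,\lambda_H\times\mu)$ for some finite measure space
$(X,\mu)$.
\end{itemize}
The groups act on these products by translation of the first factor. The coupling
is \emph{strict} if one can take $\Omega_G=\Omega_H=\Omega$. If a coupling
exists, $G$ and $H$ are \emph{measure equivalent}.
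\end{defi}

Thus a strict coupling is a $G\times H$-space which has a $G$-coordinate and an
$H$-coordinate, together with a non-zero measure that is a lift both from
$\Omega/G$ and from $\Omega/H$. In the next proof we replace a point by a
function on its orbit, a device familiar from \cite[Appendix B]{Zim}.

\begin{thm}\label{thm:strict}
Let $(\Omega,\eta)$ be a measure equivalence coupling between $G$ and $H$. Then
$\Omega':=\Omega_G^\circ\cap\Omega_H^\circ$, formed with respect to
$K=G\times H$, is a conull, invariant Borel set, and it is a strict coupling for
the restricted action and measure.
\end{thm}

\begin{proof}
The set $\Omega'$ is conull by Lemma \ref{lem:unique}(a). By symmetry, it
suffices to show that $\Omega'$ has a $G$-coordinate and that $\eta|_{\Omega'}$
is a lift from $\Omega'/G$.

Give $H$ a probability measure equivalent to $\lambda_H$ and put $L=L^0(H,G)$.
The constant maps form a complete, hence closed, copy of $G$ in $L$. If $D$ is a
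Borel transversal as in (F2), multiplication $G\times D\to L$ is a Borel
isomorphism by (F1). So $L$ has a $G$-coordinate $\kappa$.

Let $\gamma$ be a $G$-coordinate on $\Omega_G$. For $\omega\in\Omega'$ we have
$h\omega\in\Omega_G$ for almost all $h\in H$, so that
\[
F_\omega(h):=\gamma(h\omega)
\]
defines an element of $L$. The map $\omega\mapsto F_\omega$ is Borel, since $L$
is separable and the distance from $F_\omega$ to a fixed element is a Borel
function of $\omega$ by Fubini's theorem. As the two actions commute,
$F_{g\omega}=gF_\omega$ for all $g\in G$ and all $\omega\in\Omega'$. Hence
$\omega\mapsto\kappa(F_\omega)$ is a $G$-coordinate on $\Omega'$.

Finally, $\eta$ is a lift on $\Omega_G$, and hence on the $G$-invariant subset
$\Omega'\cap\Omega_G$. This set is conull in $\Omega'$, and \eqref{eq:lift} does
not depend on the coordinate, so $\eta$ is a lift on $\Omega'$.
\end{proof}

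The two steps of the next proof are those of \cite[Section 2]{KKR}, with Lemma
\ref{lem:lift}(c) in place of a disintegration argument.

\begin{prop}\label{prop:ergodic}
If $G$ and $H$ are measure equivalent, then they have a strict coupling on which
$G\times H$ acts freely and ergodically.
\end{prop}

\begin{proof}
Take a strict coupling and form its product with a free pmp $G\times H$-space,
which exists by (F5). The diagonal action is free. Both coordinates pull back to
the product, and the finiteness condition of Lemma \ref{lem:lift}(c) persists. We
thus obtain a free, strict coupling $(\Omega,\eta)$.

Write $\eta=\tilde\mu$ with $\mu$ a measure on $\Omega/H$, and rescale so that
$\mu$ has mass one. It is $G$-invariant by Lemma \ref{lem:lift}(a). Its ergodic
decomposition $\mu=\int\mu_t\dd\tau(t)$ gives $\eta=\int\tilde\mu_t\dd\tau(t)$,
and each $\tilde\mu_t$ is $G\times H$-invariant and ergodic by Lemma
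\ref{lem:lift}(a) and (b). Let $\gamma$ be a $G$-coordinate and $U\subset G$ a
non-empty, open, precompact set. Since $\eta(\gamma^{-1}(U))$ is finite, so is
$\tilde\mu_t(\gamma^{-1}(U))$ for some $t$. By Lemma \ref{lem:lift}(c), this
$\tilde\mu_t$ is also a lift from $\Omega/G$, and $(\Omega,\tilde\mu_t)$ is the
required coupling.
\end{proof}

\section{Measure equivalence, similarity and orbit equivalence}\label{sec:oe}

By a \emph{relation} we mean a Borel equivalence relation on a probability space,
and a set is \emph{invariant} if it is a union of classes. The orbit equivalence
relation $\R_G$ of a free pmp action is an example, by (F1) applied to
$(g,x)\mapsto(gx,x)$.

\begin{defi}\label{def:relations}
Two relations $\R$ on $(X,\mu)$ and $\Q$ on $(Y,\nu)$ are called
\begin{itemize}
\item \emph{orbit equivalent} if there are conull Borel sets $X_0\subset X$ and
$Y_0\subset Y$, not necessarily invariant, and a measure preserving Borel
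bijection $X_0\to Y_0$ carrying $\R|_{X_0}$ onto $\Q|_{Y_0}$;
\item \emph{stably orbit equivalent} if there are Borel sets $A\subset X$ and
$B\subset Y$ of positive measure and with conull saturations, and a Borel
bijection $A\to B$ which carries $\R|_A$ onto $\Q|_B$ and preserves the
normalized restricted measures;
\item \emph{similar} if there are conull, invariant Borel sets $X'\subset X$ and
$Y'\subset Y$ and Borel maps $p\colon X'\to Y'$ and $q\colon Y'\to X'$ inducing
mutually inverse bijections between $X'/\R$ and $Y'/\Q$, such that an invariant
Borel set $E\subset Y'$ is null if and only if $p^{-1}(E)$ is null.
\end{itemize}
These terms are applied to actions through their orbit equivalence relations.
\end{defi}

Taking preimages under $p$ and under $q$ are mutually inverse operations on
invariant Borel sets. Hence similarity is symmetric and preserves ergodicity. It
is also transitive: we may shrink $Y'$ to any conull, invariant Borel subset and
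$X'$ to its preimage, after which two similarities can be composed.

\begin{rem}\label{rem:retract}
Let $A\subset X$ be a Borel set with a probability measure $\alpha$ such that an
invariant Borel set $E\subset X$ is $\mu$-null if and only if
$\alpha(E\cap A)=0$. Suppose that a Borel map $r\colon X'\to A$, defined on a
conull, invariant Borel set, sends each point into its own class. Then $r$ and
the inclusion $A\cap X'\to X'$ form a similarity between $\R$ on $(X,\mu)$ and
$\R|_A$ on $(A,\alpha)$.
\end{rem}

\subsection{Cross sections and their measures}\label{sec:cross}

Let $G\acts(X,\mu)$ be a free, ergodic, pmp action and let $S$ and $U$ be as in
(F7), with $U$ precompact. Write $G=\bigcup_n g_nU$, and define
$\theta\colon G\times S\to X$ by $\theta(g,s)=gs$. This map is injective on each
$g_nU\times S$. Consequently the \emph{cross section equivalence relation}
$\R_S:=\R_G|_S$ has countable classes, $\theta$ maps Borel sets to Borel sets,
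and
\[
M(E):=\int_X|\theta^{-1}(x)\cap E|\dd\mu(x)
\]
is a well-defined Borel measure on $G\times S$. It is invariant under left
translation and satisfies $M(U\times S)=\mu(US)\leqslant1$. By Lemma
\ref{lem:lift}(c), $M=\lambda_G\times m$ for a finite measure $m$ on $S$. For a
Borel set $A\subset S$ we have $GA=\bigcup_n g_nUA$, and so
\begin{equation}\label{eq:m}
m(A)=\mu(UA)/\lambda_G(U),\qquad m(A)=0\iff\mu(GA)=0.
\end{equation}
We equip $S$ with the probability measure $\mu_S:=m/m(S)$. It is characterized by
$\lambda_G\times\mu_S$ being proportional to $M$, so it is the measure used in
\cite{KPV,KKR}. By \eqref{eq:m} and ergodicity, a Borel set $A\subset S$ of
positive measure is again a cross section, and $\mu_A$ is the normalized
restriction of $\mu_S$.

Both assertions of the next lemma are known; see \cite[Proposition 4.3]{KPV} and
\cite{BHK} for the first, and \cite{FHM,SS} for the second.

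\begin{lem}\label{lem:cross}
The measure $\mu_S$ is $\R_S$-invariant, and $\R_S$ is similar to $\R_G$. In
particular, $\R_S$ is ergodic.
\end{lem}

\begin{proof}
Let $\varphi\colon A\to B$ be a Borel bijection whose graph lies in $\R_S$. By
freeness and (F1), $\varphi(s)=c(s)s$ for a Borel map $c\colon A\to G$. The set
$E=\{(g,s)\mid s\in A,\ g\in Uc(s)\}$ is mapped bijectively onto $UB$ by
$\theta$. Since $G$ is unimodular,
\[
\lambda_G(U)m(A)=M(E)=\mu(UB)=\lambda_G(U)m(B),
\]
which proves invariance. For $x\in GS$, take the least $n$ with $x\in g_nUS$, and
let $r(x)$ be the unique $s\in S$ with $x\in g_nUs$. The map $r\colon GS\to S$ is
Borel by (F1), and Remark \ref{rem:retract} applies by \eqref{eq:m}.
\end{proof}

The following decomposition goes back to Forrest \cite{For}. Its proof is that of
\cite[Theorem 1.15]{CLM}, with the classical exhaustion argument
(cf.\ \cite[Lemma 3.2]{Dye}) written out.

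\begin{lem}\label{lem:product}
If $G$ is non-discrete, then $\R_G$ is orbit equivalent to the relation on
$([0,1]\times S,\mathrm{Leb}\times\mu_S)$ in which two points are equivalent when
their $S$-components are $\R_S$-equivalent.
\end{lem}

\begin{proof}
We first check that two Borel sets $P,Q\subset X$ of equal measure are, up to
null sets, related by a measure preserving Borel bijection that moves points
within their orbits. Let $\Gamma=\{a_1,a_2,\dots\}$ be a dense subgroup of $G$.
It acts ergodically, since $g\mapsto\mu(gE\triangle E)$ is continuous for each
Borel set $E$. At step $k$, match each unmatched $x\in P$ with $a_kx$, provided
that this is an unmatched point of $Q$. The sets $P'$ and $Q'$ of points that are
never matched have equal measure, and $\Gamma P'\cap Q'=\emptyset$. By
ergodicity they are null.

The measure $\lambda_G$ is non-atomic, so there are an integer $n$ and a Borel
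set $C\subset U$ with $\mu(CS)=\lambda_G(C)m(S)=1/n$. The measure $\mu$ is
non-atomic as well, since it is invariant and the orbits are infinite. Divide $X$
into $n$ sets of measure $1/n$ and match each of them with $CS\cong C\times S$.
Up to null sets, this identifies $(X,\mu)$ with the product of
$\{1,\dots,n\}\times C$ and $(S,\mu_S)$, in such a way that the $S$-component of
a point lies in its orbit. The first factor is a non-atomic probability space,
and hence isomorphic to $[0,1]$.
\end{proof}

\subsection{Equivalence of the three notions}

We can now state the full form of Theorem \ref{thm:A}, with similarity added as a
fourth condition.

\begin{thm}\label{thm:main}
Let $G$ and $H$ be unimodular lcsc groups. The following conditions, in which all
actions are required to be essentially free, ergodic and pmp, are equivalent.
\begin{itemize}
\item[(i)] There is a measure equivalence coupling between $G$ and $H$.
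\item[(ii)] There are orbit equivalent actions of $G\times\Sone$ and
$H\times\Sone$.
\item[(iii)] There are actions of $G$ and $H$ whose cross section equivalence
relations are stably orbit equivalent for one, or equivalently for every, choice
of cross sections.
\item[(iv)] There are similar actions of $G$ and $H$.
\end{itemize}
For two discrete groups, these conditions hold if and only if $G$ and $H$ have
stably orbit equivalent actions. For two non-discrete groups, they hold if and
only if $G$ and $H$ have orbit equivalent actions.
\end{thm}

Discarding an invariant Borel null set affects none of the notions in Definition
\ref{def:relations}. By the first formula in \eqref{eq:m}, which does not require
freeness, it removes only an invariant null set from a cross section. In view of
(F5) we may therefore take all actions to be free. We compare similarity with
each of the other notions in a separate lemma.

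The coupling in the first of these is the familiar one of \cite{Fur,Gab,KKR}. The
difference is that it carries an everywhere defined action from the outset, and
that Lemma \ref{lem:unique} identifies its two natural measures.

\begin{lem}\label{lem:me}
The groups $G$ and $H$ are measure equivalent if and only if they have similar,
free, ergodic, pmp actions.
\end{lem}

\begin{proof}
Let $(\Omega,\eta)$ be a coupling as in Proposition \ref{prop:ergodic}. Put
$X=\Omega/H$ and $Y=\Omega/G$, and write $\eta=\tilde\mu=\tilde\nu$. The induced
actions $G\acts(X,\mu)$ and $H\acts(Y,\nu)$ are free because $G\times H$ acts
freely. They are measure preserving and ergodic by Lemma \ref{lem:lift}(a) and
(b). Composing Borel sections with the quotient maps gives Borel maps
\[
p\colon X\to\Omega\to Y,\qquad q\colon Y\to\Omega\to X,
\]
which induce the identifications $X/G=\Omega/(G\times H)=Y/H$. Invariant null
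sets correspond by Lemma \ref{lem:lift}(b). After normalizing $\mu$ and $\nu$ we
therefore have similar pmp actions.

Conversely, let $(p,q)$ be a similarity between free, ergodic, pmp actions
$G\acts(X,\mu)$ and $H\acts(Y,\nu)$. We may assume that $X'=X$ and $Y'=Y$. The
set
\[
\Omega:=\{(x,y)\in X\times Y\mid y\in Hp(x)\}
=\{(x,y)\in X\times Y\mid x\in Gq(y)\}
\]
is invariant under the product action of $G\times H$. The map
$(h,x)\mapsto(x,hp(x))$ is an $H$-equivariant Borel bijection from $H\times X$
onto $\Omega$. By (F1), $\Omega$ is Borel and has an $H$-coordinate, and
$\Omega/H=X$ as a $G$-space. In the same way, $\Omega$ has a $G$-coordinate and
$\Omega/G=Y$.

The lifts $\tilde\mu$ and $\tilde\nu$ are $G\times H$-invariant by Lemma
\ref{lem:lift}(a). If $E\subset\Omega$ is a $G\times H$-invariant Borel set, then
$E/G$ is an $H$-invariant Borel subset of $Y$ and $E/H=p^{-1}(E/G)$. By Lemma
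\ref{lem:lift}(b), the two lifts are thus ergodic and have the same invariant
null sets. Lemma \ref{lem:unique}(c) gives $\tilde\mu=c\tilde\nu$ for some $c>0$.
So $\tilde\mu$ is the lift of both $\mu$ and $c\nu$, and $(\Omega,\tilde\mu)$ is
a strict coupling.
\end{proof}

In the next two lemmas, $G\acts(X,\mu)$ and $H\acts(Y,\nu)$ are free, ergodic,
pmp actions, and $(S,\mu_S)$ and $(T,\nu_T)$ are arbitrary cross sections for
them.

\begin{lem}\label{lem:soe}
The two actions are similar if and only if $\R_S$ and $\R_T$ are stably orbit
equivalent.
\end{lem}

\begin{proof}
A stable orbit equivalence $A\to B$ is an isomorphism between the relations on
the cross sections $(A,\mu_A)$ and $(B,\nu_B)$. By Lemma \ref{lem:cross}, it makes
the actions similar.

Conversely, if the actions are similar, Lemma \ref{lem:cross} yields a similarity
$p\colon S'\to T'$, $q\colon T'\to S'$ between $\R_S$ and $\R_T$. By (F4), $\R_S$
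is generated by a countable group $\Gamma$. Since $q(p(s))\in\Gamma s$ for all
$s\in S'$, there is an $a\in\Gamma$ for which
\[
A:=\{s\in S'\mid q(p(s))=as\}
\]
has positive measure. The map $p$ is injective on $A$, so it is a Borel
isomorphism onto the Borel set $B:=p(A)$, and it carries $\R_S|_A$ onto
$\R_T|_B$. The saturation of $B$ is not null, because its preimage contains $A$.
Hence $\nu_T(B)>0$.

The non-zero measures $p_*(\mu_S|_A)$ and $\nu_T|_B$ are both
$\R_T|_B$-invariant. An $\R_T|_B$-invariant Borel set has the form $E\cap B$,
where $E\subset T'$ is its saturation. By ergodicity $E$ is null or conull, and
$E\cap B$ is accordingly null for both measures or conull for both. Lemma
\ref{lem:unique}(c), applied to a countable group generating $\R_T|_B$, shows that
the measures are proportional. The saturations of $A$ and $B$ are conull by
ergodicity, so $p|_A$ is a stable orbit equivalence.
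\end{proof}

\begin{lem}\label{lem:oe}
If the two actions are orbit equivalent, then they are similar. The converse holds
when $G$ and $H$ are non-discrete.
\end{lem}

\begin{proof}
For the first assertion it suffices to show that $\R_G$ is similar to
$\R_G|_{X_0}$ for every conull Borel set $X_0\subset X$, as the same then holds
for $H$. In the notation of Section \ref{sec:cross}, the set
$\theta^{-1}(X\setminus X_0)$ is null for $M=\lambda_G\times m$. By Fubini's
theorem there is a $g\in G$ such that $A:=\{s\in S\mid gs\in X_0\}$ is
$m$-conull. Then $A$ is a cross section. Let $r\colon GA\to A$ be the map from the
proof of Lemma \ref{lem:cross}. Remark \ref{rem:retract}, applied to the map
$x\mapsto gr(x)$ from $GA$ to $(X_0,\mu)$, gives the similarity.

Now let the actions be similar. By Lemma \ref{lem:soe} there are cross sections
$A\subset S$ and $B\subset T$ and an isomorphism $(A,\mu_A)\to(B,\nu_B)$ carrying
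$\R_A$ onto $\R_B$. If both groups are non-discrete, Lemma \ref{lem:product}
turns its product with the identity of $[0,1]$ into an orbit equivalence between
the actions.
\end{proof}

It remains to combine the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i) and (iv) are equivalent by Lemma \ref{lem:me}. Conditions (iii) and
(iv) are equivalent by Lemma \ref{lem:soe}, which also shows that the choice of
cross sections is irrelevant. For a discrete group, $X$ itself is a cross section
and $\mu_X=\mu$, so the assertion about discrete groups is a case of (iii). The
assertion about non-discrete groups follows from Lemma \ref{lem:oe}.

Assume (iv). The product action of $G\times\Sone$ on $X\times\Sone$ is free and
pmp. The maps $(x,z)\mapsto x$ and $x\mapsto(x,1)$ form a similarity between it
and $G\acts X$, so it is also ergodic. The same holds for $H$. Thus the
non-discrete groups $G\times\Sone$ and $H\times\Sone$ have similar actions, and
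Lemma \ref{lem:oe} gives (ii).

Finally, assume (ii). By Lemmas \ref{lem:oe} and \ref{lem:me} there is a coupling
between $G\times\Sone$ and $H\times\Sone$. Restrict its action to $G\times H$.
Since $(G\times\Sone)\times Y=G\times(\Sone\times Y)$ and $\Sone\times Y$ has
finite measure, and likewise for $H$, the result is a coupling between $G$ and
$H$. This proves (i).
\end{proof}

\end{document}
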